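# Sensitive Cellular Automata with Zero Speed: light cones, entropy, and perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a one-dimensional cellular automaton on a full shift which is sensitive to the initial conditions, although information travels only $O(\log^2 n)$ cells in $n$ steps. All its Lyapunov exponents and its topological entropy vanish. This disproves, on a full shift, the conjecture of Bressaud and Tisseur that sensitivity forces a positive speed. The automaton is almost expansive for every Bernoulli measure of full support, and it remains sensitive with zero entropy when its rule is changed at finitely many cells. We also prove that changes of density zero can at most double the entropy of a cellular automaton, and that this bound is attained.

**Keywords:** cellular automata, non-uniform cellular automata, sensitivity, Lyapunov exponents, entropy

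## 1. Introduction

A one-dimensional cellular automaton (CA) either has a word that no information can cross, or it is sensitive to the initial conditions [9]. In the second case a remote change eventually reaches the observer, but the dichotomy does not say how long this takes.

Dennunzio, Formenti and Provillard [3] showed that changing the rule at one cell can turn a non-sensitive CA into a sensitive system. They ended their study of non-uniform CA ($\nu$-CA) by asking how information moves in space-time diagrams, and how entropy depends on the density of the changed cells. Later work on $\nu$-CA has examined which qualitative implications survive the loss of uniformity [7, 11]. We take up three quantitative questions.

*Speed.* The speed of information is measured by the Lyapunov exponents [12, 13]. Bressaud and Tisseur [1] found a sensitive CA whose exponents vanish almost everywhere for a particular measure. They conjectured that a sensitive CA always has some configuration with a positive exponent (see also [10]). Hochman [6] gave a counterexample on a specially built subshift. Guillon and Salo [5] obtained zero speed on full shifts, but their automata contain immobile walls and are not sensitive. As far as we know, the conjecture has remained open on full shifts, where every local pattern has to be dealt with.

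*Entropy.* Must a sensitive CA have positive entropy? How much entropy can be created by changing the rule at a sparse set of cells?

*Structural stability.* If sensitivity without speed is possible, does it survive when a few cells misbehave?

We give a CA of radius $1$ that is sensitive in a strong sense and whose light cone has width $O(\log^2 n)$. No sensitive CA has a cone narrower than a constant times $\log n$. Our automaton stays sensitive under arbitrary changes on a left half-line, and its entropy stays zero under changes of density zero.

The automaton runs many copies of the SMART Turing machine of Cassaigne, Ollinger and Torres-Avilés [2], kept apart by arrows as in [8]. Each copy slowly overwrites whatever lies on its left, so no word is a wall. The difficulty is that the destruction of one copy may save the next, which then destroys a third, and so on. Such a chain could carry information at positive speed even though each copy is slow. The main new step, Lemma 5.1, shows that each link of the chain multiplies the elapsed time by a constant factor.

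Our automaton is not surjective, and we do not settle the conjecture within the class of surjective CA.

## 2. Background

**Configurations and CA.** Let $A$ be a finite alphabet. The full shift $A^{\mathbb Z}$ carries the metric $d(x,y)=2^{-\min\{|i|:\,x_i\ne y_i\}}$. A local rule $f:A^{2r+1}\to A$ of radius $r$ defines the CA $F(x)_i=f(x_{[i-r,i+r]})$.

**Non-uniform CA.** We follow [3]. In a $\nu$-CA $H$, each cell $i$ applies its own rule $h_i$. It is an r$\nu$-CA of radius $r$ if all the rules have radius $r$. It is a d$\nu$-CA with default rule $f$ if $h_i=f$ for all but finitely many $i$. It is *$L$-compatible* with $f$ if, arbitrarily far on both sides, there are $L$ consecutive cells applying $f$. This holds whenever the cells with $h_i\neq f$ have density less than $1/L$ on each half-line.

**Dynamical properties.** A $\nu$-CA $H$ is *sensitive* if there is $\varepsilon>0$ such that, for all $x$ and $\delta>0$, some $y$ and $n$ satisfy $d(x,y)<\delta$ and $d(H^n(x),H^n(y))\ge\varepsilon$. It is *cofinitely sensitive* if, for all $x$ and $\delta$, such a $y$ exists for every large $n$.

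A CA $F$ is *almost expansive* for a measure $\mu$ if there is $\varepsilon>0$ such that, for every $x$, the set of $y$ with $d(F^n(x),F^n(y))<\varepsilon$ for all $n$ has measure zero. This is the most chaotic class in Gilman's classification [4].

**Light cones and entropy.** Let $R_F(n)$ be the least $R$ such that $x_{[-R,R]}$ determines $F^t(x)_0$ for all $t\le n$. All the Lyapunov exponents of $F$ (pointwise, maximal or average) are at most $\limsup_n R_F(n)/n$.

For a finite interval $I$, let $N_H(I,n)$ be the number of words $(H^t(x)_I)_{0\le t<n}$. The topological entropy is
$$h(H)=\sup_I\lim_{n\to\infty}\frac1n\log N_H(I,n).$$
For a CA we have
$$N_F(I,n)\le |A|^{|I|+2R_F(n)}. \tag{1}$$

## 3. Light Cones and Entropy

We first recall that a light cone cannot grow arbitrarily slowly. Bounds of this kind appear in [5], and we include a proof for comparison with our construction.

**Proposition 3.1.** *If a CA $F$ is not equicontinuous, then $R_F(n)\ge c\log n$ for some $c>0$ and all large $n$.*

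*Proof.* Let $r$ be the radius of $F$. Put $R=R_F(n)$ and $N=|A|^{2R+1}$. Up to time $n$, any cell $i$ of any configuration $x$ behaves as it does in some configuration of spatial period $2R+1$. Its states are therefore periodic on the time interval $[N,n]$, with a period $p_i\le N$.

Suppose that $n\ge N+N^{2r+1}$, and that all these periodicities hold up to a time $t\ge n$. Let $P=\prod_{|j-i|\le r}p_j$. Then $F^t(x)$ and $F^{t-P}(x)$ agree on $[i-r,i+r]$, so
$$F^{t+1}(x)_i=F^{t+1-P}(x)_i=F^{t+1-p_i}(x)_i .$$
By induction the periodicities hold forever. Hence $F^{N+N!}=F^N$, and $F$ is equicontinuous. It follows that $n<2N^{2r+1}$, which gives the bound. ∎

The next result relates entropy to the density of changes.

**Theorem 3.2.** *Let $F$ be a CA with rule $f$ of radius $r\geq1$, and let $H$ be an r$\nu$-CA of radius $r$. If $H$ is $(2n+1)r$-compatible with $f$, then*
$$h(H)\le \frac2n\log N_F([1,r],n).$$
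*In particular, $h(H)\le 2h(F)$ if the changes have density zero.*

*Proof.* Fix an interval $I$. On each side of $I$ choose $(2n+1)r$ consecutive cells applying $f$. Let $J^-$ and $J^+$ be the central $r$ cells of these two intervals.

During any $n$ consecutive steps, $J^-$ and $J^+$ evolve as they would under $F$. So each of them has at most $N_F([1,r],n)^k$ histories of length $kn$. These two histories, together with the initial word between $J^-$ and $J^+$, determine the history of $I$. Thus
$$N_H(I,kn)\le C_I\,N_F([1,r],n)^{2k}$$
for a constant $C_I$. This proves the first claim. The second follows by letting $n\to\infty$. ∎

**Example 1.** The factor $2$ is attained by a d$\nu$-CA. Let a cell hold either $\bot$, or a bit and an arrow. If a cell and its two neighbors have the same arrow, the cell copies the neighbor from which the arrow comes. Otherwise it becomes $\bot$.

Until $\bot$ appears in a window, the window receives one new bit per step. Soon afterwards it is constant. Hence $h(F)=\log2$.

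Now let cell $0$ always copy cell $-1$, and let cell $1$ always copy cell $2$. Start with right arrows on $(-\infty,0]$ and left arrows on $[1,\infty)$. The window $[0,1]$ can then display any sequence of pairs of bits, so $h(H)=2\log 2$.

## 4. A Slow Automaton

The rest of the paper proves the following result.

**Theorem 4.1.** *There is a CA $F$ on a full shift, with a rule $f$ of radius $1$, such that:*

1. *$R_F(n)=O(\log^2 n)$. In particular, the entropy and all the Lyapunov exponents of $F$ are zero.*
2. *$F$ is cofinitely sensitive, and so is every $\nu$-CA that applies $f$ on a right half-line.*
3. *$F$ is almost expansive for every Bernoulli measure of full support.*
4. *For fixed $r$, every r$\nu$-CA of radius $r$ that is $L$-compatible with $f$ has entropy $O(\log^2L/L)$.*

### 4.1. One head

We recall the SMART machine [2]. The tape holds digits $0,1,2$. The head has a direction and a *mode*, $B$ or $P$. At each step it writes a digit and moves by one cell, either going on or turning back.

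| mode | reads | writes | moves | new mode |
|---|---|---|---|---|
| $B$ | $0$ | $1$ | turns back | $B$ |
| $B$ | $1$ or $2$ | the same digit | turns back | $P$ |
| $P$ | $0$ | $2$ | goes on | $B$ |
| $P$ | $1$ | $0$ | goes on | $B$ |
| $P$ | $2$ | $0$ | turns back | $P$ |

The cell *behind* the head is its neighbor on the side opposite to its direction. Put $T_0=0$ and $T_{k+1}=3T_k+3$, so that $T_k=(3^{k+1}-3)/2$.

The next lemma is from [2], and the logarithmic range of the machine is also known [5]. We give proofs because we need upper and lower bounds with the same base.

**Lemma 4.2.** *Suppose that, starting at the head and reading in its direction, there are $k\ge0$ zeros followed by a cell $e$. Assume one of the following:*

- *the mode is $B$ and the cell behind the head is non-zero;*
- *the mode is $P$ and $e$ is non-zero.*

*Then after $T_k$ steps the head is on $e$, with the same mode, direction and tape. Meanwhile it visits only the $k$ zeros, the cell $e$ and, in the first case, the cell behind.*

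*In the first case it does not visit $e$ earlier. In the second case, for $k\ge1$, it first visits $e$ after $1+T_{k-1}$ steps.*

*Proof.* We use induction on $k$, the case $k=0$ being trivial. Consider $k+1$ zeros.

In mode $B$, the head crosses $k$ zeros, writes $1$ on the last zero and turns back. It crosses $k$ zeros in mode $B$ and turns back at the non-zero cell. It crosses them again in mode $P$, erases the $1$, and steps onto $e$ in mode $B$.

In mode $P$, the head writes $2$ on the first zero and crosses the other $k$ in mode $B$. It turns back at $e$ and crosses them in mode $P$. It erases the $2$, turns back, and crosses them once more in mode $P$.

In both cases the total is $3T_k+3$ steps, and the assertions on visited cells follow from the description. ∎

**Lemma 4.3.** *There is a constant $C$ such that any run of $t\ge1$ steps, from any state and on any tape, visits a number $L$ of cells with*
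$$|L-\log_3t|\le C .$$

*Proof.* We first bound $t$ from below. By symmetry, suppose that the head goes from cell $0$ to cell $d\ge2$ and visits neither of them in between. We may put non-zero digits in these two cells once the head has left cell $0$.

A head in mode $B$ always turns back, so our head enters cell $1$ in mode $P$. Let $e\ge1$ be the first non-zero cell.

- If $e=d$, the head needs $1+T_{d-2}$ steps to reach it.
- If $e<d$, the head erases $e$ after $T_{e-1}$ steps, and the cells $1,\dots,e$ then hold zeros. By Lemma 4.2, turning back at $e$, or at $e+1<d$, would bring it to cell $0$. So it steps onto $e+1$ in mode $B$, and $e+1=d$.

In both cases the passage takes at least $T_{d-2}$ steps. Hence $t\ge T_{L-3}$ when $L\geq3$.

For the upper bound, put the digit $1$ in every cell that is not visited. Call a moment at which the head is on a non-zero cell a *landing*, and let $J$ be the maximal interval of zeros just behind the head. By Lemma 4.2, a landing occurs within $T_L+1$ steps. From a landing we pass to a later one as follows.

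- In mode $B$, the head turns back, crosses $J$, and lands in mode $P$ with the same $J$.
- In mode $P$ on a $2$, it erases the digit, turns back and crosses $J$.
- In mode $P$ on a $1$, it erases the digit. It is now in the situation of a head in mode $B$ that has crossed $J$ and the erased cell, so it goes on to the next non-zero cell.

In the last two cases $J$ becomes strictly larger. Each passage takes at most $1+T_{|J|}$ steps, where $J$ is the interval at the new landing. All the zeros lie in visited cells, so $|J|\le L$. Each value of $|J|$ occurs at most twice. Therefore
$$t\le T_L+1+2\sum_{k\le L}(1+T_k)=O(3^L).\qquad ∎$$

Lemma 4.3 applies to every time window of a run, not only to its beginning. This will be essential.

### 4.2. Many heads

**Definition 4.1.** Every cell has a *color* in $\{0,1\}$. In addition, it is either *blank* or has

- a digit in $\{0,1,2\}$;
- a bit telling whether it has a *fence* on its left side;
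- a *role*, which is $\triangleright$, $\triangleleft$, or one of the four states of a head.

The edge between cells $i$ and $i+1$ is *bound* if neither cell is blank, cell $i+1$ has no fence, and the pair of roles is one of
$$(\triangleright,\triangleright),\quad(\triangleright,\text{head}),\quad(\text{head},\triangleleft),\quad(\triangleleft,\triangleleft).$$
A *block* is a maximal interval of non-blank cells joined by bound edges. A block contains at most one head.

**Definition 4.2 (the CA $F$).** In one step, every head writes a digit and changes its state according to the table. It then tries to cross an edge.

- **(M1)** If the edge is bound, the head enters the next cell. The cell it leaves receives the arrow pointing to the head.
- **(M2)** If the edge is unbound and on its right, the head vanishes and its cell becomes blank.
- **(M3)** If the edge is unbound and on its left, the head *captures* the next cell. That cell receives the digit $0$, a fence, the head, and the color of the cell from which the head comes. The cell left behind loses its fence, if it has one, and receives the role $\triangleleft$.

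A capture overrides any other change of the captured cell. Nothing else changes.

This is a CA of radius $1$ with $74$ states, defined on all configurations.

Fix an initial configuration and one of its heads. The *solo run* of this head is the run of the SMART machine on the digits of its initial block, extended by zeros on the left. The solo run stops if the head leaves the block on the right. Its *captures* are its first visits to the cells on the left of the initial block, so they occur at consecutive cells from right to left.

We say that the head is *killed* at time $t$ if $t$ is the first time at which its solo run occupies a cell that has been captured, at some time $\le t$, by a head that started on its right.

**Lemma 4.4.** *Under $F$, every head performs its solo run until that run stops or the head is killed, and then it disappears. Each cell that it captures receives the initial color of the leftmost cell of its initial block.*

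*Proof.* First, an unbound edge stays unbound until a capture crosses it. There are three ways for an edge to be unbound.

- It has a fence. A fence disappears only when a capture crosses it or its cell becomes blank.
- One of its cells is blank. A blank cell changes only through a capture, which crosses its right edge and puts a fence on its left edge.
- The roles do not match. Then either they are $(\triangleright,\triangleleft)$, or the left role is in $\{\triangleleft,\text{head}\}$ and the right role is in $\{\triangleright,\text{head}\}$. Moves that do not cross the edge preserve each of these situations, or create a fence or a blank cell.

Second, (M1) and (M3) show that an edge inside the block of a living head stays bound until the cell on its right is captured. A block can be captured into only at its right end, and heads never pass each other.

By induction on time, the block of a living head thus consists of its initial block and the cells it has captured, minus a final segment captured by heads that started on its right. It carries the digits of the solo run. A head that tries to enter the lost segment vanishes by (M2), and a head that enters a cell at the moment of its capture is overwritten.

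Finally, a head always captures from the leftmost cell of its block, and copies the color of that cell. ∎

## 5. Dynamics

### 5.1. The speed of information

By Lemma 4.4, heads influence one another only by killing. We show that whether a late capture takes place is decided much earlier.

**Lemma 5.1.** *There are constants $\theta<1$ and $\tau_0$ with the following property. If the solo run of a head makes a capture at time $\tau\ge\tau_0$, and the head is killed at time $t\le\tau$, then $t\le\theta\tau$.*

*Proof.* We may assume that $t>\tau/2$. All constants below depend only on the constant $C$ of Lemma 4.3.

Let $y$ be the cell that the solo run captures at time $\tau$. All the cells it visits earlier lie on the right of $y$. Apply Lemma 4.3 to the time window $[\tau/4,\tau/2]$. At some time $s$ in this window, the head is alive on a cell $z$ with
$$z-y\ge\log_3\tau-O(1). \tag{2}$$

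Let $y'$ be the cell on which the head is killed, and let $g$ be a head from its right that captured $y'$ by time $t$. We claim that
$$y'\ge z-O(1). \tag{3}$$

Suppose that $y'<z$. The cell $z$ lies on the left of the initial block of $g$, so $g$ captured all the cells from $z$ down to $y'$, in this order. It captured $z$ after time $s$, since our head was alive on $z$ at time $s$.

By Lemma 4.3, the head $g$ had visited at least $\log_3(\tau/4)-C$ cells by time $s$. It had visited at most $\log_3\tau+C$ cells when it captured $y'$. Every capture is a visit to a new cell, so $g$ made only $O(1)$ captures in between. This proves (3).

By (2) and (3), $y'-y\ge\log_3\tau-O(1)$. The solo run goes from $y'$ to $y$ in $\tau-t$ steps. A last application of Lemma 4.3 gives $\tau-t\ge c\tau$ for a constant $c>0$, provided $\tau$ is large. Take $\theta=\max(1/2,1-c)$. ∎

**Proposition 5.2.** *$R_F(n)=O(\log^2n)$.*

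*Proof.* Put $\ell(n)=\lceil\log_3n+C\rceil$. Up to time $n$, a solo run stays in an interval of at most $\ell(n)$ cells. It is determined by the initial states of the cells within distance $\ell(n)+1$ of its starting cell.

The *record* of a cell $y$ up to time $n$ is the list of the times $\le n$ at which $y$ is captured, together with the starting cells of the capturing heads. Let $\rho(n)$ be the least radius such that this record is determined by the initial states within distance $\rho(n)$ of $y$.

The initial states within distance $2\ell(n)+1$ of $y$ determine all the solo runs that capture $y$ by time $n$. Consider such a capture, at time $\tau$.

- If $\tau<\tau_0$, whether it takes place depends on a neighborhood of $y$ of bounded size.
- If $\tau\ge\tau_0$, then by Lemma 5.1 it takes place exactly when the head is not killed by time $\theta\tau$. This is determined by the solo run and by the records, up to time $\theta n$, of the cells within distance $\ell(n)$ of $y$.

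Hence
$$\rho(n)\le\rho(\lfloor\theta n\rfloor)+2\ell(n)+O(1),$$
and so $\rho(n)=O(\log^2n)$.

The state of cell $0$ changes only when a head enters it, captures it, leaves it or vanishes on it. By Lemma 4.4 and (M1)–(M3), its states up to time $n$ are determined by the initial states and the records of the cells within distance $2\ell(n)+1$. Therefore $R_F(n)\le\rho(n)+2\ell(n)+1$. ∎

Together with (1), this proves item 1 of Theorem 4.1.

### 5.2. Sensitivity

A *seed of color $c$* consists of two adjacent cells of color $c$. The left cell has a fence, the digit $0$, and a head in mode $B$ directed to the left. The right cell has no fence, the digit $1$ and the role $\triangleleft$.

Suppose that a seed is followed by a blank cell. By Lemma 4.2, its solo run never stops, never goes to the right of the seed, and captures every cell on its left.

**Proposition 5.3.** *Every $\nu$-CA $H$ that applies $f$ on a half-line $[k,\infty)$ is cofinitely sensitive.*

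*Proof.* Take a configuration $x$ and an integer $m>|k|$. For $c\in\{0,1\}$, let $x^c$ agree with $x$ on $(-\infty,m]$, have a seed of color $c$ on the cells $m+1$ and $m+2$, and be blank beyond them.

There is no head on the right of the seed. The leftmost cell of its block always has a fence, so while the block lies in $[k,\infty)$ it ignores everything on its left. Its head therefore captures the cells $m,m-1,\dots,k$ in turn. Let $n_0$ be the time of the last of these captures. It does not depend on $c$.

At time $n_0$, all the cells of $[k,m+2]$ have color $c$. They keep it forever. Indeed, a cell of $[k,\infty)$ changes color only by copying its right neighbor during a capture. The cell $m+2$ is never captured, since all the cells beyond it stay blank.

Thus $H^n(x^0)_k\ne H^n(x^1)_k$ for all $n\ge n_0$. For each such $n$, one of these two states differs from $H^n(x)_k$. As $m$ is arbitrary, $H$ is cofinitely sensitive with constant $2^{-|k|}$. ∎

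This is item 2. The proof uses a carefully chosen perturbation. We now show that a random one also works.

**Lemma 5.4.** *Let $\mu$ be a Bernoulli measure of full support. For $\mu$-almost every initial configuration, cell $0$ is captured infinitely often.*

*Proof.* Almost surely all the initial blocks are finite. Call a head *immortal* if it never disappears. By Lemma 4.3, an immortal head visits infinitely many cells, so it captures every cell on the left of its initial block.

Suppose first that immortal heads exist with positive probability. By ergodicity of the shift, almost surely infinitely many of them start on the right of the origin, and the lemma follows.

Suppose now that almost surely every head disappears. Assume, for a contradiction, that cell $0$ is captured finitely often with positive probability. On this event, the first initially blank cell on the left of $0$ is also captured finitely often. Indeed, all but finitely many of the heads that capture it must capture $0$ first. By shift invariance, it has positive probability that $x_0$ is blank and is captured finitely often.

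The finitely many heads that capture it all disappear. So, for some $k\geq1$, the event
$$E=\{x_0\text{ is blank, and no head starting on the right of }0\text{ captures cell }-k\}$$
has positive probability. By Lemma 4.4, $E$ depends only on $x_{[0,\infty)}$.

Independently of $E$, and with positive probability, the cells of $[-k,-1]$ are blank and the two preceding cells hold a seed. When both events occur, the head of this seed is never killed, so it is immortal. This is a contradiction. ∎

**Proposition 5.5.** *$F$ is almost expansive for every Bernoulli measure of full support.*

*Proof.* Condition on the whole initial configuration except the colors. This fixes all the captures, since they do not depend on colors. The initial colors are then independent, and each takes both values with probability bounded away from $0$.

By Lemma 5.4, cell $0$ is almost surely captured infinitely often. A head captures a given cell at most once. By Lemma 4.4, cell $0$ therefore displays, at the fixed times of its captures, the initial colors of infinitely many distinct cells.

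Hence every prescribed sequence of states of cell $0$ has conditional probability zero. In particular, for every $x$, almost every $y$ satisfies $F^n(y)_0\ne F^n(x)_0$ for some $n$. ∎

This is item 3.

### 5.3. Perturbing the automaton

Regard $f$ as a rule of radius $r$, and let $H$ be an r$\nu$-CA of radius $r$ that is $(2n+1)r$-compatible with $f$. Theorem 3.2, inequality (1) and Proposition 5.2 give
$$h(H)\le\frac2n\bigl(r+2R_F(n)\bigr)\log74=O\!\left(\frac{\log^2n}{n}\right).$$
This proves item 4 and completes the proof of Theorem 4.1.

**Corollary 5.6.** *Every d$\nu$-CA with default rule $f$ is cofinitely sensitive and has zero entropy. For fixed radius, changes of density at most $\eta$ on each half-line produce entropy $O(\eta\log^2(1/\eta))$ as $\eta\to0$.*

*Remark.* Sensitivity does not survive all changes of density zero. Make the cells of a sparse set, unbounded on both sides, constant. The line is then cut into finite independent systems, and the resulting $\nu$-CA is equicontinuous.

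## 6. Conclusions

On a full shift, sensitivity implies neither a positive speed of information nor positive entropy. This remains true when almost every pair of configurations is eventually separated, and when sensitivity is required to survive every finite change of the rules.

Two questions are left open. The first is whether the conjecture of Bressaud and Tisseur holds for surjective CA, and in particular whether a transitive CA can have zero entropy. Our automaton is not surjective, since captures erase information. This erasure is used in an essential way: it makes every surviving head occupy more and more space, which is what Lemma 5.1 relies on. In a reversible CA, a periodic array of bounded blocks cannot age in this way.

The second is the exact order of the narrowest light cone of a sensitive CA. By Propositions 3.1 and 5.2, it lies between $\log n$ and $\log^2n$.

## References

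[1] X. Bressaud, P. Tisseur. On a zero speed sensitive cellular automaton. *Nonlinearity* 20 (2007), 1–19.

[2] J. Cassaigne, N. Ollinger, R. Torres-Avilés. A small minimal aperiodic reversible Turing machine. *J. Comput. System Sci.* 84 (2017), 288–301.

[3] A. Dennunzio, E. Formenti, J. Provillard. Non-uniform cellular automata: classes, dynamics, and decidability. *Inform. and Comput.* 215 (2012), 32–46.

[4] R. H. Gilman. Classes of linear automata. *Ergodic Theory Dynam. Systems* 7 (1987), 105–118.

[5] P. Guillon, V. Salo. Distortion in one-head machines and cellular automata. In *AUTOMATA 2017*, LNCS 10248, Springer, 120–138.

[6] M. Hochman. Non-expansive directions for $\mathbb Z^2$ actions. *Ergodic Theory Dynam. Systems* 31 (2011), 91–112.

[7] S. Kamilya, J. Kari, K. Paturi. Minimality, transitivity and sensitivity of non-uniform cellular automata. arXiv:2605.22762, 2026.

[8] J. Kari, N. Ollinger. Periodicity and immortality in reversible computing. In *MFCS 2008*, LNCS 5162, Springer, 419–430.

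[9] P. Kůrka. Languages, equicontinuity and attractors in cellular automata. *Ergodic Theory Dynam. Systems* 17 (1997), 417–433.

[10] P. Kůrka. Topological dynamics of cellular automata. In *Encyclopedia of Complexity and Systems Science*, Springer, 2009.

[11] K. Paturi. Reversibility, balance and expansivity of non-uniform cellular automata. arXiv:2507.06896, 2025.

[12] M. A. Shereshevsky. Lyapunov exponents for one-dimensional cellular automata. *J. Nonlinear Sci.* 2 (1992), 1–8.

[13] P. Tisseur. Cellular automata and Lyapunov exponents. *Nonlinearity* 13 (2000), 1547–1560.
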